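# Sharp calibration of combined Hotelling $T^2$-tests under arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study global tests that combine any number of arbitrarily dependent Hotelling $T^2$-statistics, each with its own estimated covariance matrix. Let $\nu$ be the smallest denominator degrees of freedom. For normal samples, the power mean of order $r$ of the $p$-values has worst-case size $\alpha(1+o(1))$ as $\alpha\to0$, uniformly in the number of tests and in the covariance, if and only if $r\ge -1+2/\nu$. The harmonic mean and the Cauchy combination therefore fail, already for two tests. Below the threshold we find the exact correction factor over left-spherical null distributions. It is a ratio of gamma functions determined by the Riesz capacity of a ball. We also construct a combination test that is valid at every sample size and level, for blocks of different dimensions and without any condition on their dependence. It attains the detection bound $2\log m$ of the maximum test, and a smaller bound when the signal is spread over many blocks.

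*Key words:* Hotelling's $T^2$-statistic, global tests, combination of $p$-values, relative error, Riesz capacity, isoperimetric inequality.

## 1. Introduction

Let $\mu_1,\dots,\mu_m$ be mean vectors of dimensions $d_1,\dots,d_m$, and consider the global hypothesis
$$H_0:\ \mu_i=0\ \text{ for all }1\le i\le m. \tag{1.1}$$
Each $\mu_i$ is tested by a Hotelling statistic $T_i^2$ with $p$-value $p_i$. Liu and Shao (2013) proved a Cramér-type theorem for $T_i^2$ and used it to calibrate $\max_iT_i^2$. Their limit law requires that most blocks be weakly correlated with one another. Two typical applications need not satisfy this.

- *Surfaces and images.* Neighbouring points of a brain surface give almost the same three-dimensional measurement. Refining the mesh increases $m$ and adds little information. A correction that grows with $m$ then wastes power.
- *Overlapping groups.* Gene sets share genes, and groups of markers tested against one response can be nearly collinear. Here $m$ may far exceed the sample size, so the joint covariance cannot be estimated well.

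A common remedy is to average the $p$-values, since an average is unchanged when all tests are duplicated. The harmonic mean (Wilson, 2019) and the Cauchy combination (Liu and Xie, 2020) are used in this way, at very small levels. This raises the following question.

> Which averages of dependent Hotelling $p$-values can be read as $p$-values, however many tests are combined, and what correction do the others need?

Two kinds of answer are known. For completely arbitrary $p$-values, Vovk and Wang (2020) showed that the power mean of order $r>-1$ is valid after multiplication by $(1+r)^{1/r}$, and that this factor is sharp as $m\to\infty$. For normal statistics with known variances and a fixed correlation matrix, heavy-tailed combinations need no correction in the limit $\alpha\to0$; see Liu and Xie (2020) and Gui, Jiang and Wang (2025). The first answer ignores the structure of the statistics. The second does not cover estimated covariance matrices or give a bound over all dependence structures.

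We show that the answer for Hotelling's statistic lies between these two and is governed by the degrees of freedom $\nu$. No correction is needed when $r\ge-1+2/\nu$. For $-1<r<-1+2/\nu$ the sharp factor is
$$\left\{\frac{\Gamma(\nu(1+r)/2)\,\Gamma(1-\nu r/2)}{\Gamma(\nu/2)}\right\}^{-1/r}. \tag{1.2}$$
We then give an average, with an explicit critical value, whose size is at most $\alpha$ in finite samples.

The proofs combine two classical ideas. A Hotelling $p$-value is the volume of a tube around a great subsphere, a point of view that goes back to Hotelling (1939). An average of negative powers of $p$-values is then a potential, whose level sets can be bounded by capacity (Pólya and Szegő, 1951) or by the level-set method of Talenti (1976). The main difficulty is that the poles of this potential are subspheres in arbitrary position, and thin tubes around them are not isoperimetric sets. We handle this by slicing and by localizing in the Grassmannian. To our knowledge, the threshold, the constant (1.2) and the finite-sample test are new.

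The results have three limitations.

1. They concern normal or, more generally, left-spherical null distributions. We prove nothing for general independent observations under moment conditions. For a single statistic, the third-moment conjecture of Liu and Shao (2013) is treated by Liu, Shao, Shi and Xu (2026) and by Jing, Liu, Wang and Zhou (2026).
2. Below the threshold, (1.2) is an upper bound for normal samples, but we prove that it is attained only in the left-spherical class.
3. We do not settle the validity of the Simes test for two-sided normal statistics, for which see Zhang (2026).

Section 2 states the relative error theorems. Section 3 presents the finite-sample test and its power. Section 4 tabulates the constant, and Section 5 contains the proofs.

## 2. A relative error theorem for combined Hotelling statistics

Let $X$ be a data matrix with $n$ rows, and let $X^1,\dots,X^m$ be blocks of its columns, possibly overlapping. The block $X^i$ has $d_i$ columns and has rank $d_i$ almost surely. With $\bar X^i$ its sample mean and $S_i$ its sample covariance matrix (divisor $n-1$), put
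$$T_i^2=n(\bar X^i)'S_i^{-1}\bar X^i,\qquad 
p_i=\mathsf P\Big(F_{d_i,n-d_i}\ge x\Big)\Big|_{x=\frac{n-d_i}{d_i(n-1)}T_i^2}.$$

We assume that under $H_0$ the matrix $X$ is *left-spherical*: $OX$ has the law of $X$ for every orthogonal $n\times n$ matrix $O$ (Dawid, 1977). Each $p_i$ is then uniform. This setting covers the following problems.

- One sample from $N(0,\Sigma)$, with no restriction on the covariances between blocks.
- Two normal samples with a common covariance matrix and pooled Hotelling statistics. After removing the grand mean, take $n=n_1+n_2-1$. When $n_1=n_2$, this statistic is a multiple of the one in Liu and Shao (2013).
- The $F$-tests for regressing one response, with i.i.d. centred normal errors, on each of $m$ fixed groups of predictors. The $p$-values have the joint law described in Lemma 5.1.

For fixed weights $w_i>0$ with $\sum_iw_i=1$, define
$$M_r=\Big(\sum_{i=1}^m w_ip_i^{\,r}\Big)^{1/r}\quad(r\ne0),\qquad M_0=\prod_{i=1}^mp_i^{w_i}.$$
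Fix $n$ and $d$, and write $\nu=n-d$. Let
$$R_r(\alpha)=\sup\frac{\mathsf P(M_r\le\alpha)}{\alpha},$$
where the supremum is over all $m$, all weights, all dimensions $1\le d_i\le d$ and all left-spherical laws. Taking $m=1$ shows that $R_r(\alpha)\ge1$. Define $C(\nu,r)$ by (1.2) if $-1<r<-1+2/\nu$, and put $C(\nu,r)=1$ if $r\ge-1+2/\nu$.

**Theorem 2.1.** *Suppose that $\nu\ge3$ and $r>-1$. Then*
$$\limsup_{\alpha\to0}R_r(\alpha)\le C(\nu,r). \tag{2.1}$$
*If also $n\ge2d$, then $R_r(\alpha)\to C(\nu,r)$. The limit is the same when only equal weights and $d_i\equiv d$ are allowed.*

Thus $C(\nu,r)M_r$ is a $p$-value up to a vanishing relative error, and the error bound involves neither $m$ nor the dependence. Since $M_r$ increases with $r$ and $C(\nu,r)\to\infty$ as $r\downarrow-1$, no finite factor serves all $m$ when $r\le-1$ and $n\ge2d$.

The threshold is not an effect of enlarging the normal model. Let $R_r^{N}(\alpha)$ be the same supremum restricted to i.i.d. centred normal rows.

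**Theorem 2.2.** *Suppose that $\nu\ge3$, and let $r$ be real. Then*
$$R^N_r(\alpha)\to1\ \text{ as }\alpha\to0\quad\Longleftrightarrow\quad r\ge-1+\frac2\nu .$$
*If $r<-1+2/\nu$, then $\liminf_{\alpha\to0}R_r^N(\alpha)>1$, even when only $m=2$ and equal weights are allowed. The same failure occurs for the Cauchy combination test, which rejects when $\sum_iw_i\cot(\pi p_i)\ge\cot(\pi\alpha)$.*

**Remark 2.1.** The arithmetic and geometric means lie above the threshold. Under arbitrary dependence they would need the factors $2$ and $e$. The harmonic mean lies below the threshold for every finite $\nu$.

**Remark 2.2.** The examples in Theorem 2.2 have canonical correlations $1-O(\alpha^{2/\nu})$. They change with $\alpha$, so they are not visible in a limit taken at a fixed covariance matrix.

## 3. Global testing

Theorem 2.1 is a limit theorem. Under the null model a finite-sample calibration can be obtained by simulating rotations (Langsrud, 2005), but this takes on the order of $1/\alpha$ replications. The test below needs only one-dimensional integrals.

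We use the label $d_i=0$ for a one-sided $t$-test based on a single column. For $1\le k\le n-2$, define the densities
$$f_k(\theta)=\frac{2\cos^{k-1}\theta\,\sin^{n-k-1}\theta}{B(k/2,(n-k)/2)}\quad(0<\theta<\pi/2),\qquad 
f_0(\theta)=\frac{\sin^{n-2}\theta}{B(1/2,(n-1)/2)}\quad(0<\theta<\pi).$$
Let $F_k$ be their distribution functions, and put $I_k=f_k\circ F_k^{-1}$. Define
$$A_k(p)=\int_p^1\frac{(1-s)^2}{I_k(s)^2}\,ds,\qquad 
\psi_k(p)=A_k(p)-\int_0^p\frac{s(1-s)}{I_k(s)^2}\,ds .$$
The test rejects $H_0$ when $\Phi_\alpha=1$, where
$$\Phi_\alpha=\mathbf 1\Big\{\sum_{i=1}^mw_i\,\psi_{d_i}(p_i)\ge A_0(\alpha)\Big\}. \tag{3.1}$$

### 3.1. The size of $\Phi_\alpha$

**Theorem 3.1.** *Let $n\ge3$ and $0\le d_i\le n-2$. For every left-spherical $X$, every $m$, all weights and every $0<\alpha<1$,*
$$\mathsf P(\Phi_\alpha=1)\le\alpha .$$
*The critical value is optimal. If $A_0(\alpha)$ is replaced by a smaller number, the size exceeds $\alpha$ for some left-spherical family of equally weighted one-sided $t$-tests.*

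The critical value does not depend on $m$. The next result shows that it is also accurate for Hotelling's statistic in the moderate deviation range.

**Theorem 3.2.** *Fix $d\ge1$. Let $n\to\infty$, and let $\alpha=\alpha_n\le1/2$ satisfy $\log(1/\alpha)=o(n)$ and $\alpha\log(1/\alpha)\log n\to0$. If all blocks are copies of one block of dimension $d$, then under $H_0$,*
$$\frac{\mathsf P(\Phi_\alpha=1)}{\alpha}\to1 .$$

### 3.2. The power of $\Phi_\alpha$

Let the rows of $X$ be i.i.d. normal. Suppose that block $i$ has mean $\mu_i$ and covariance matrix $\Sigma_i$, and put $\lambda_i=n\mu_i'\Sigma_i^{-1}\mu_i$.

**Theorem 3.3.** *Fix $d$, $\alpha$ and $\epsilon>0$, and let $1\le d_i\le d$. Suppose that a set of blocks of total weight $w_*=w_*(n)$ satisfies*
$$\lambda_i\ge(2+\epsilon)\Lambda,\qquad\text{where }\ \Lambda=\log\frac{\log n}{w_*}=o(n).$$
*Then $\mathsf P(\Phi_\alpha=1)\to1$ as $n\to\infty$, whatever the covariances between blocks.*

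Take equal weights and $\log\log n=o(\log m)$. For a single non-null block, the condition becomes $\lambda_i\ge(2+\epsilon)\log m$. This is the bound in Theorem 3.5 of Liu and Shao (2013). With $k$ non-null blocks, $\log m$ is replaced by $\log(m/k)+\log\log n$, even when these blocks are copies of each other.

## 4. Numerical values

Table 1 evaluates $C(\nu,r)$ from its formula. The last column is the factor $(1+r)^{1/r}$ for arbitrary $p$-values.

**Table 1.** *The correction factor $C(\nu,r)$.*

| $r$ | $\nu=3$ | $\nu=4$ | $\nu=6$ | $\nu=10$ | $\nu\ge20$ | arbitrary |
|---|---|---|---|---|---|---|
| $-0.50$ | 1.61 | 1 | 1 | 1 | 1 | 4.00 |
| $-0.75$ | 4.01 | 3.14 | 1.81 | 1 | 1 | 6.35 |
| $-0.90$ | 10.70 | 9.66 | 7.65 | 4.49 | 1 | 12.92 |

The pattern in the table holds in general. For $-1<r<0$, put $a=-r$ and $x=\nu/2$. The expression in braces in (1.2) is
$$W=\frac{\Gamma(1+(1-a)x)\,\Gamma(1+ax)}{(1-a)\,\Gamma(1+x)} . \tag{4.1}$$
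The digamma function is increasing, so $W$ strictly decreases in $x$. It equals $1/(1-a)$ at $x=0$, and it equals $1$ when $(1-a)x=1$. Hence $C(\nu,r)=\max\{1,W^{1/a}\}$ is nonincreasing in $\nu$ and is smaller than $(1+r)^{1/r}$.

## 5. Proof of main results

### 5.1. Geometric preliminaries

Let $\sigma$ be the uniform probability on the unit sphere $S$ of $\mathbb R^n$. For a subspace $L$, let $P_L$ be the orthogonal projection onto $L$, and put $Q_L=I-P_L$. For $x\in S$, define
$$\rho_L(x)=|Q_Lx|,\qquad p_L(x)=\sigma\{x':\rho_L(x')\le\rho_L(x)\}.$$
Under $\sigma$, the variable $p_L$ is uniform on $(0,1)$. If $\dim L=k$ and $\theta$ is the angle between $x$ and $L$, then $p_L(x)=F_k(\theta)$.

**Lemma 5.1.** *Let $L_i$ be the column space of $X^i$. Under $H_0$, the vector $(p_i)$ has the law of $(p_{L_i}(U))$, where $U\sim\sigma$ is independent of $(L_i)$. Conversely, for any fixed subspaces $L_i$, the law of $(p_{L_i}(U))$ arises from a left-spherical matrix.*

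*Proof.* Put $e=n^{-1/2}(1,\dots,1)'$. The standard identity $|P_{L_i}e|^2=T_i^2/(T_i^2+n-1)$ gives $p_i=p_{L_i}(e)$. Replace $X$ by $OX$, where $O$ is an independent Haar orthogonal matrix. Then $p_i$ becomes $p_{L_i}(O'e)$, and $O'e\sim\sigma$. For the converse, take $X=OX_0$ with $X_0$ fixed. ∎

The same proof covers one-sided $t$-tests. In that case $p_i=F_0(\theta)$, where $\theta$ is the angle between $U$ and the column. By conditioning, we may regard the subspaces as fixed from now on.

We shall use coordinates adapted to a subspace $L_0$ of codimension $\nu$. Almost every $x\in S$ can be written as
$$x=\frac{y+z}{\sqrt{1+|z|^2}},\qquad y\in S\cap L_0,\quad z\in L_0^\perp\cong\mathbb R^\nu .$$
Let $\sigma_0$ be the uniform probability on $S\cap L_0$, and let $\omega$ be the volume of the unit ball of $\mathbb R^\nu$. Representing $x$ as a normalized Gaussian vector gives
$$\sigma(dx)=\frac\kappa\omega\,(1+|z|^2)^{-n/2}\,dz\,\sigma_0(dy) \tag{5.1}$$
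for a constant $\kappa=\kappa(n,\nu)$. Consequently, for every $L$ of codimension $\nu$,
$$p_L=\kappa\rho_L^\nu\,\{1+O(\rho_L^2)\}. \tag{5.2}$$

If $L$ is the graph of a linear map $A:L_0\to L_0^\perp$, then $L^\perp=\{\xi-A'\xi:\xi\in L_0^\perp\}$. It follows that
$$\rho_L(x)^2=\frac{(z-Ay)'(I+AA')^{-1}(z-Ay)}{1+|z|^2}. \tag{5.3}$$
We call the set of graphs with $\|A\|\le\eta$ an *$\eta$-chart*.

### 5.2. A capacity bound

For a compact set $E\subset\mathbb R^\nu$, let $V(E)$ be the infimum of $\iint|z-z'|^{-\beta}\,d\pi\,d\pi$ over probability measures $\pi$ on $E$. We use three classical facts, valid for $\nu\ge3$ and $\nu-2\le\beta<\nu$.

**(P1)** If $V(E)<\infty$, there is a probability measure $\pi$ on $E$ such that $\int|z-z'|^{-\beta}\pi(dz')\le V(E)$ for every $z\in\mathbb R^\nu$. This is the equilibrium measure, and the bound is the Frostman maximum principle (Landkof, 1972, Chapters I and II).

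**(P2)** If $E$ has positive volume and $E^*$ is a ball of the same volume, then $V(E)\le V(E^*)$. For $\beta=\nu-2$, see Pólya and Szegő (1951). For the full range, see Watanabe (1983), Betsakos (2004) and Méndez-Hernández (2006).

**(P3)** The equilibrium measure of the unit ball is uniform on the sphere if $\beta=\nu-2$. Otherwise it has density proportional to $(1-|z|^2)^{-(\nu-\beta)/2}$. Its potential is constant inside the ball and equals $V$ of the ball (Landkof, 1972, Chapter II).

Evaluating the potential in (P3) at the origin by a beta integral shows that a ball of radius $\varrho$ has $V=W\varrho^{-\beta}$, where
$$W=\frac{\Gamma((\nu-\beta)/2)\,\Gamma(1+\beta/2)}{\Gamma(\nu/2)} .$$
For $\beta=-\nu r$, this is the number in (4.1).

**Lemma 5.2.** *Let $\nu\ge3$, $-1<r<0$ and $\beta=-\nu r$. If $\mathfrak m$ is a measure of mass $w$ on $\mathbb R^\nu$ and $\lambda>0$, then*
$$\operatorname{vol}\Big\{z:\int|z-a|^{-\beta}\,\mathfrak m(da)\ge\lambda\Big\}\le\omega\,C(\nu,r)\,(w/\lambda)^{1/|r|}.$$

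*Proof.* First let $\beta\ge\nu-2$. Take a compact subset $E$ of the level set, of volume $\omega\varrho^\nu>0$, and let $\pi$ be as in (P1). By Tonelli's theorem and (P1)–(P3),
$$\lambda\le\iint|z-a|^{-\beta}\,\pi(dz)\,\mathfrak m(da)\le wV(E)\le wW\varrho^{-\beta}.$$
Thus $\varrho^\nu\le(wW/\lambda)^{1/|r|}$, and the claim follows by inner regularity.

Now let $\beta<\nu-2$. By Jensen's inequality, the level set is contained in
$$\Big\{z:\ w^{-1}\int|z-a|^{2-\nu}\,\mathfrak m(da)\ge(\lambda/w)^{(\nu-2)/\beta}\Big\}.$$
Apply the first case with exponent $\nu-2$, for which $W=1$. ∎

### 5.3. Proof of the upper bound in Theorem 2.1

Since $M_r$ increases with $r$ and $-1+2/\nu<0$, it suffices to treat $-1<r<0$. Let $\mathcal G$ be the compact space of subspaces of dimensions $1,\dots,d$. For a measure $\mathfrak m$ on $\mathcal G$, put
$$k_L(x)=\Big(\frac{p_L(x)}{\alpha}\Big)^r,\qquad H_{\mathfrak m}(x)=\int k_L(x)\,\mathfrak m(dL).$$
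With $\mathfrak m=\sum_iw_i\delta_{L_i}$, the event $M_r\le\alpha$ is $\{H_{\mathfrak m}\ge1\}$. Because $p_L$ is uniform, for $N\ge1$ and $\alpha<1$,
$$\int k_L\,\mathbf 1\{p_L<\alpha/N\}\,d\sigma=\frac{\alpha N^{-(1+r)}}{1+r}. \tag{5.4}$$

The first lemma treats subspaces that are close to each other.

**Lemma 5.3.** *There are constants $K_0$ and $\eta_0>0$, depending only on $n$, with the following property. Let $0<\eta\le\eta_0$ and $\lambda>0$. For all sufficiently small $\alpha$, every measure $\mathfrak m$ of mass $w\le1$ carried by an $\eta$-chart in $\mathcal G$ satisfies*
$$\sigma\{H_{\mathfrak m}\ge\lambda\}\le(1+K_0\eta^2)\,C(\nu,r)\,(w/\lambda)^{1/|r|}\,\alpha .$$

*Proof.* Let the centre of the chart have codimension $\nu'\ge\nu$. Use the coordinates $(y,z)$, with $\kappa$ and $\omega$ corresponding to $\nu'$.

If $|z|>2\eta$, then $|z-Ay|\ge|z|/2$, and (5.3) gives $\rho_L\ge\eta/(1+4\eta^2)$ throughout the chart. Hence $H_{\mathfrak m}<\lambda$ in this region when $\alpha$ is small.

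If $|z|\le2\eta$, then (5.2) and (5.3) give
$$p_L\ge\frac{\kappa\,|z-Ay|^{\nu'}}{1+K_0\eta^2}.$$
Put $\alpha'=(1+K_0\eta^2)\alpha$, and write $A_L$ for the map whose graph is $L$. In this region, $H_{\mathfrak m}\ge\lambda$ implies
$$\int|z-A_Ly|^{\nu'r}\,\mathfrak m(dL)\ge\lambda\,(\kappa/\alpha')^{|r|}.$$
Fix $y$, and apply Lemma 5.2 to the image of $\mathfrak m$ under $L\mapsto A_Ly$. The set of such $z$ has volume at most
$$\omega\,(\alpha'/\kappa)\,C(\nu',r)\,(w/\lambda)^{1/|r|}.$$
Integrate over $y$ using (5.1), and recall that $C(\nu',r)\le C(\nu,r)$. ∎

The second lemma shows that separated families of subspaces do not interact.

**Lemma 5.4.** *Let $D$ and $D'$ be disjoint compact subsets of $\mathcal G$, each consisting of subspaces of a single dimension. Let $\delta>0$. Then*
$$\sigma\{H_{\mathfrak m}\ge\delta,\ H_{\mathfrak m'}\ge\delta\}=o(\alpha)\qquad\text{as }\alpha\to0,$$
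*uniformly over measures $\mathfrak m$ on $D$ and $\mathfrak m'$ on $D'$ of mass at most $1$.*

*Proof.* We first show that for fixed $N$, uniformly in $L\in D$ and $L'\in D'$,
$$\sigma\{p_L\le N\alpha,\ p_{L'}\le N\alpha\}=o(\alpha). \tag{5.5}$$
We may assume that $\dim L\ge\dim L'$. Then $L\not\subset L'$, so compactness gives $\|P_LQ_{L'}\|\ge\gamma>0$ on $D\times D'$. Choose a unit vector $v\perp L'$ with $|P_Lv|\ge\gamma$.

On the event in (5.5), both $\rho_L$ and $\rho_{L'}$ are at most some $\varepsilon_\alpha\to0$. Therefore
$$|\langle P_Lv,P_Lx\rangle|\le|\langle v,x\rangle|+|Q_Lx|\le2\varepsilon_\alpha .$$
The direction of $P_Lx$ is uniform on $S\cap L$ and independent of $\rho_L$. Given $p_L\le N\alpha$, the last display thus has conditional probability $o(1)$, uniformly in $L$ and $L'$. This proves (5.5).

Next take $N\ge1$ with $N^r\le\delta/3$. We have
$$k_L\le N^r+N^{-r}\,\mathbf 1\{p_L\le N\alpha\}+k_L\,\mathbf 1\{p_L<\alpha/N\}.$$
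So $H_{\mathfrak m}(x)\ge\delta$ forces one of two things. Either the $\mathfrak m$-integral of the last term is at least $\delta/3$, or
$$\mathfrak m\{L:p_L(x)\le N\alpha\}\ge\delta N^r/3 .$$
The same holds for $\mathfrak m'$. Apply Markov's inequality to the first possibility for each measure, and to the product of the two masses in the second. By (5.4) and (5.5),
$$\sigma\{H_{\mathfrak m}\ge\delta,\ H_{\mathfrak m'}\ge\delta\}\le\frac{6\alpha N^{-(1+r)}}{(1+r)\delta}+\frac{9N^{-2r}}{\delta^2}\,o(\alpha).$$
Divide by $\alpha$, let $\alpha\to0$, and then let $N\to\infty$. ∎

We now prove (2.1). Take any sequence $\alpha_j\to0$ and any probability measures $\mathfrak m_j$ on $\mathcal G$. Passing to a subsequence, we may assume that $\mathfrak m_j\to\mathfrak m_\infty$ weakly. Fix $0<\eta\le\eta_0$ and $0<2\varepsilon<\delta<1/4$.

Cover $\mathcal G$ by finitely many open sets, each contained in an $\eta$-chart and each with $\mathfrak m_\infty$-null boundary. Making them disjoint and taking interiors gives disjoint open sets $O_1,\dots,O_K$ whose union has full $\mathfrak m_\infty$-measure. Choose compact sets $D_l\subset O_l$ whose interiors have total $\mathfrak m_\infty$-measure greater than $1-\varepsilon$. For large $j$, the complement $D_0$ of $\bigcup_{l\ge1}D_l$ then has $\mathfrak m_j(D_0)\le\varepsilon$.

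Let $H_l$ be the function associated with $\alpha_j$ and the restriction of $\mathfrak m_j$ to $D_l$. Since $k_L\le1+k_L\mathbf 1\{p_L<\alpha_j\}$, equation (5.4) and Markov's inequality give
$$\sigma\{H_0\ge\delta\}\le\frac{2\varepsilon\,\alpha_j}{(1+r)\delta}.$$
By Lemma 5.4, outside a set of measure $o(\alpha_j)$ at most one of $H_1,\dots,H_K$ is at least $\delta/K$. Outside these two exceptional sets, $\sum_{l\ge0}H_l\ge1$ implies that $H_l\ge1-2\delta$ for some $l\ge1$.

Apply Lemma 5.3 to each $D_l$. Since $1/|r|>1$, we have $\sum_l\mathfrak m_j(D_l)^{1/|r|}\le1$. Hence
$$\limsup_j\frac{\sigma\{H_{\mathfrak m_j}\ge1\}}{\alpha_j}\le\frac{(1+K_0\eta^2)\,C(\nu,r)}{(1-2\delta)^{1/|r|}}+\frac{2\varepsilon}{(1+r)\delta}.$$
Let $\varepsilon\to0$, and then let $\delta,\eta\to0$. This proves (2.1). ∎

### 5.4. Proof of the lower bound in Theorem 2.1

Only the case $-1<r<-1+2/\nu$ needs proof. Put $\beta=-\nu r$ and $t=(\alpha/\kappa)^{1/\nu}$, and fix $L_0$ of dimension $d$.

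We begin with a local limit. Suppose that $L_i$ is the graph of $tB_i+o(t)$ for $1\le i\le m$, where $m$ and the maps $B_i$ are fixed. At the point with coordinates $(y,tz)$, equations (5.2) and (5.3) give $p_{L_i}/\alpha\to|z-B_iy|^\nu$. By (5.1) and Fatou's lemma, for equal weights,
$$\liminf_{\alpha\to0}\frac{\sigma\{M_r\le\alpha\}}\alpha\ \ge\ \frac1\omega\int\operatorname{vol}\Big\{z:\frac1m\sum_{i=1}^m|z-B_iy|^{-\beta}>1\Big\}\,\sigma_0(dy). \tag{5.6}$$
This inequality holds for every $r<0$.

Fix $\varrho<W^{1/\beta}$, and let $\pi$ be the equilibrium measure of the ball of radius $\varrho$ in $L_0^\perp$. Since $d\le\nu$, there is a linear isometry $J:L_0\to L_0^\perp$. Let $B_i=|a_i|\,O_iJ$, where the $a_i$ have law $\pi$, the $O_i$ are Haar orthogonal maps of $L_0^\perp$, and all of these are independent.

For every $y\in S\cap L_0$, the points $B_iy$ are i.i.d. with law $\pi$. By (P3) and the law of large numbers, for each $y$ and each $|z|<\varrho$, the average in (5.6) tends almost surely to $W\varrho^{-\beta}>1$. By Fubini's theorem and Fatou's lemma, the expectation of the right side of (5.6) has lower limit at least $\varrho^\nu$ as $m\to\infty$.

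We can therefore choose $m$ and a realization of $B_1,\dots,B_m$ for which that right side is at least $\varrho^\nu-\varepsilon$, for any given $\varepsilon>0$. Lemma 5.1 turns these subspaces into a left-spherical model. Letting $\varepsilon\to0$ and $\varrho\uparrow W^{1/\beta}$ gives the lower bound $W^{\nu/\beta}=C(\nu,r)$. ∎

### 5.5. Proof of Theorem 2.2

If $r\ge-1+2/\nu$, then $1\le R_r^N\le R_r$, and (2.1) applies. Suppose that $r<-1+2/\nu$, so that $\beta=-\nu r>\nu-2$.

Let $Y$ and $Z$ be independent $n\times d$ matrices of standard normal variables. With $t$ as in Section 5.4 and $\tau>0$ fixed, take the two blocks
$$X^{\pm}=Y\pm\tau tZ .$$
Let $L_0$ be the column space of $Y$, and put $Y^+=(Y'Y)^{-1}Y'$. Given $(Y,Z)$, the column space of $X^\pm$ is, for small $t$, the graph of $\pm\tau tQ_{L_0}ZY^++O(t^2)$. By (5.6) and Fatou's lemma,
$$\liminf_{\alpha\to0}\frac{\mathsf P(M_r\le\alpha)}\alpha\ge\mathsf E\,v(\tau\xi),\qquad \xi=|Q_{L_0}ZY^+y| . \tag{5.7}$$
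Here $y$ is uniform on $S\cap L_0$, and for a unit vector $e_1$,
$$v(a)=\omega^{-1}\operatorname{vol}\Big\{z:\tfrac12|z-ae_1|^{-\beta}+\tfrac12|z+ae_1|^{-\beta}>1\Big\}.$$
Moreover,
$$0<\mathsf E\xi^2\le\nu\,\mathsf E\operatorname{tr}(Y'Y)^{-1}=\frac{\nu d}{\nu-1}.$$

We now expand $v$ near zero. For small $a$, the set defining $v(a)$ contains $\{|z|\le1/2\}$ and lies in $\{|z|\le2\}$. Between these two spheres, write $\zeta=\langle z,e_1\rangle/|z|$. The defining function is radially decreasing there and equals
$$|z|^{-\beta}+\tfrac12a^2\beta\{(\beta+2)\zeta^2-1\}\,|z|^{-\beta-2}+O(a^4).$$
The boundary of the set is therefore given by
$$|z|=1+\tfrac12a^2\{(\beta+2)\zeta^2-1\}+O(a^4).$$
Since $\zeta^2$ has spherical mean $1/\nu$, we obtain
$$v(a)=1+\tfrac12(\beta+2-\nu)\,a^2+O(a^4).$$

As $v\ge0$, there is a constant $K_1$ such that $v(a)-1\ge-K_1a^2$ for all $a\ge0$. Fatou's lemma now gives
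$$\liminf_{\tau\to0}\frac{\mathsf E\,v(\tau\xi)-1}{\tau^2}\ge\tfrac12(\beta+2-\nu)\,\mathsf E\xi^2>0 .$$
Fixing a small $\tau$ in (5.7) proves the claim for $M_r$.

Finally, $\pi\alpha\cot(\pi p)\to1/q$ whenever $\alpha\to0$ and $p/\alpha\to q>0$. Hence (5.6) and (5.7) hold for the Cauchy combination with $\beta=\nu$, and the same argument applies. ∎

### 5.6. Proof of Theorem 3.1

Boundary measure on $S$ is normalized in the same way as $\sigma$. We use the spherical isoperimetric inequality (Schmidt, 1948): a smooth set of measure $s$ has boundary measure at least $I_0(s)$, the value for a cap.

Let $\theta_i(x)$ be the angle from $x$ to the $i$th subspace, or to the $i$th column if $d_i=0$. Define
$$u_i=\psi_{d_i}\big(F_{d_i}(\theta_i)\big),\qquad u=\sum_{i=1}^mw_iu_i .$$
By Lemma 5.1, it suffices to bound $\sigma\{u\ge A_0(\alpha)\}$.

Dropping the index, the derivative of $u_i$ with respect to $\theta$ is $-(1-F)/f$. This derivative is an odd analytic function of the distance from $\theta$ to the right endpoint of its range. So $u_i$ is smooth on $\{\theta_i>0\}$, and it tends to $+\infty$ as $\theta_i\to0$.

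The spherical Laplacian acts on functions of $\theta$ by $g\mapsto(fg')'/f$. Hence $\Delta u_i=1$ on $\{\theta_i>0\}$. Also, by Fubini's theorem,
$$\int u_i\,d\sigma=\int_0^1\frac{s(1-s)^2}{I(s)^2}\,ds-\int_0^1\frac{s(1-s)^2}{I(s)^2}\,ds=0 .$$
Thus $u$ is bounded below and has mean zero. Each set $\{u\le\lambda\}$ is a compact subset of the region where $u$ is smooth and $\Delta u=1$. In particular, the level sets of $u$ have measure zero.

Put $G(\lambda)=\sigma\{u>\lambda\}$. For almost every $\lambda>\min u$, Sard's theorem, the divergence theorem and the coarea formula give
$$\int_{\{u=\lambda\}}|\nabla u|=1-G(\lambda),\qquad -G'(\lambda)\ge\int_{\{u=\lambda\}}\frac1{|\nabla u|}.$$
The Cauchy–Schwarz and isoperimetric inequalities then give
$$-G'(\lambda)\,\{1-G(\lambda)\}\ge I_0(G(\lambda))^2 .$$
Equivalently, the nondecreasing function $A_0(G(\lambda))$ has derivative at least $1-G(\lambda)$ almost everywhere. It vanishes for $\lambda<\min u$. Integrating, we obtain
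$$A_0(G(\lambda))\ge\int_{-\infty}^\lambda\{1-G(s)\}\,ds=\int(\lambda-u)_+\,d\sigma\ge\lambda .$$
Take $\lambda=A_0(\alpha)$. Since $A_0$ is strictly decreasing, $G(\lambda)\le\alpha$. This proves the size bound.

To prove optimality, let $\lambda<A_0(\alpha)$, and choose $\alpha'\in(\alpha,1)$ with $A_0(\alpha')>\lambda$. Let $D$ be a cap of measure $\alpha'$, and let $\theta$ be the angle from its centre. Let $\pi$ be the sum of $\sigma|_D$ and the uniform measure of mass $1-\alpha'$ on $\partial D$.

For $v\in S$, let $u_v$ be the function $u_i$ of a one-sided test with column direction $v$. The derivative formula above shows that $\Delta u_v=\sigma-\delta_v$ in the sense of distributions. It also shows that the two functions
$$\bar u=\int u_v\,\pi(dv),\qquad \tilde u=\psi_0\big(\max\{F_0(\theta),\alpha'\}\big)$$
both have Laplacian $\sigma-\pi$. They therefore differ by a constant. Since $\bar u$ has mean zero, almost everywhere on $D$ we have
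$$\bar u=\psi_0(\alpha')-\int\tilde u\,d\sigma=\int_{\alpha'}^1\frac{(1-s)^2}{I_0(s)^2}\,ds=A_0(\alpha') .$$

Draw $v_1,v_2,\dots$ independently from $\pi$. By the law of large numbers and Fubini's theorem, for some $m$ and some realization, $m^{-1}\sum_iu_{v_i}>\lambda$ on a set of measure greater than $\alpha$. Lemma 5.1 completes the proof. ∎

### 5.7. Proofs of Theorems 3.2 and 3.3

**Lemma 5.5.** *Fix $k\ge0$, and let $n\to\infty$.*

(i) *If $z=\sqrt n\cot\theta\to\infty$ and $z^2=o(n)$, then $\log(1/F_k(\theta))\sim z^2/2$.*

(ii) *If $p\to0$ and $\log(1/p)=o(n)$, then $nA_k(p)\sim\{2p\log(1/p)\}^{-1}$. For fixed $p$, we have $nA_k(p)=O(1)$.*

(iii) *If $k\ge1$, then $0\le A_k(p)-\psi_k(p)\le K_2n^{-1}\log n$ for all $p$, where $K_2$ depends only on $k$.*

*Proof.* Drop the index $k$. Write $f=c_n\sin^a\theta\cos^b\theta$, where $a+b=n-2$, the exponent $b$ is fixed, and $c_n\asymp n^{(b+1)/2}$. Put
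$$\ell=f'/f=a\cot\theta-b\tan\theta .$$
Let $z_0$ be a large constant. For $z\ge z_0$,
$$\ell=\sqrt n\,z\,\{1+O(z^{-2}+n^{-1})\},\qquad \frac{|\ell'|}{\ell^2}=O(z^{-2}+n^{-1}).$$
Integrating the identity $(f/\ell)'=f(1-\ell'/\ell^2)$ from $0$ to $\theta$ gives
$$\frac fF=\sqrt n\,z\,\{1+O(z^{-2}+n^{-1})\},\qquad F\asymp z^{b-1}\Big(1+\frac{z^2}n\Big)^{-(n-2)/2}. \tag{5.8}$$
This proves (i). By monotonicity of $F$, it also shows that
$$I_k(s)^2\sim2ns^2\log(1/s)\qquad\text{when }s\to0\text{ and }\log(1/s)=o(n). \tag{5.9}$$

The function $I_0$ is concave, because $f_0$ is log-concave, and $I_0(1/2)\asymp\sqrt n$. Also, $I_k(s)$ is the boundary measure of a set of measure $s$. By the isoperimetric inequality,
$$I_k(s)\ge I_0(s)\ge c\sqrt n\,s(1-s) \tag{5.10}$$
for an absolute constant $c>0$.

To prove (ii), split the integral defining $A_k(p)$ at a small constant $s_1$. By (5.10), the part over $[s_1,1]$ is $O(1/n)$. On $[p,s_1]$, use (5.9) together with
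$$\int_p^{s_1}\frac{ds}{s^2\log(1/s)}\sim\frac1{p\log(1/p)},$$
and then let $s_1\to0$. The bound for fixed $p$ follows from (5.10).

For (iii), note that
$$0\le A_k-\psi_k\le\int_0^{\pi/2}\frac{F(1-F)}f\,d\theta .$$
Where $z\ge z_0$, the integrand is $O(n^{-1}\tan\theta)$ by (5.8), and this region contributes $O(n^{-1}\log n)$. The remaining interval has length $O(n^{-1/2})$, and the integrand there is $O(n^{-1/2})$ by (5.10). ∎

*Proof of Theorem 3.2.* The upper bound is Theorem 3.1. Fix $0<\varepsilon<1$. By Lemma 5.5(ii) and (iii), and the assumption on $\alpha$,
$$n\psi_d\big((1-\varepsilon)\alpha\big)=\frac{1+o(1)}{2(1-\varepsilon)\alpha\log(1/\alpha)},\qquad 
nA_0(\alpha)=\frac{1+o(1)}{2\alpha\log(1/\alpha)} .$$
Since $\psi_d$ is decreasing, for large $n$ the test rejects whenever $p_1\le(1-\varepsilon)\alpha$. This event has probability $(1-\varepsilon)\alpha$, and $\varepsilon$ is arbitrary. ∎

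*Proof of Theorem 3.3.* For block $i$, the variable $z_i^2=n\cot^2\theta_i=nT_i^2/(n-1)$ has the law of
$$n\,\chi^2_{d_i}(\lambda_i)\big/\chi^2_{n-d_i},$$
with independent numerator and denominator. Since $\Lambda\to\infty$, we have $\mathsf P\{z_i^2\ge(2+\epsilon/2)\Lambda\}\to1$, uniformly over the given set of blocks. By Lemma 5.5(i), for large $n$ this event implies
$$p_i\le p_*:=e^{-(1+\epsilon/5)\Lambda}.$$

Apply Markov's inequality to the total weight of the blocks in the set for which this fails. With probability tending to one, blocks of total weight at least $w_*/2$ have $p_i\le p_*$. This step uses no assumption on the dependence.

On that event, use $A_k\ge0$, Lemma 5.5(ii) and (iii), and the identity $w_*e^\Lambda=\log n$. For constants $c',K_3>0$,
$$n\sum_{i=1}^mw_i\psi_{d_i}(p_i)\ge\Big(c'\,\frac{e^{\epsilon\Lambda/5}}{\Lambda}-K_3\Big)\log n\ \longrightarrow\ \infty .$$
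Since $nA_0(\alpha)=O(1)$, the test rejects with probability tending to one. ∎
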